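\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\Bir}{Bir}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\SL}{SL}
\newcommand{\BC}{\mathbb C}\newcommand{\BP}{\mathbb P}
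\newcommand{\BQ}{\mathbb Q}\newcommand{\BZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}\newcommand{\HH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\sHom}{\mathcal Hom}\newcommand{\sEnd}{\mathcal End}
\newcommand{\fg}{\mathfrak g}\newcommand{\fa}{\mathfrak a}
\newcommand{\ft}{\mathfrak t}

\begin{document}

\title[Very Jordan groups of bimeromorphic automorphisms]
{Very Jordan groups of bimeromorphic automorphisms of rationally connected fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group is very Jordan if its quotient by some commutative normal subgroup has finite subgroups of bounded order. Bandman and Zarhin established this property for $\Bim(X)$ when $X$ is a non-trivial $\BP^1$-bundle over a compact K\"ahler manifold with neither divisors nor rational curves. For a $\BP^1$-fibration $X$ over an arbitrary non-uniruled compact K\"ahler manifold, we determine exactly when $\Bim(X)$ is very Jordan and when it is Jordan. We also treat fibers of any dimension. If $X$ is any compact K\"ahler manifold whose Albanese torus has algebraic dimension $0$, then $\Bim(X)$ is Jordan, and it is very Jordan if and only if so is the subgroup acting along the fibers of the maximal rationally connected fibration.
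\end{abstract}

\subjclass[2020]{14E07, 14J50, 32L05, 32M05, 32J27}
\keywords{Bimeromorphic automorphisms, very Jordan groups, algebraic dimension, conic bundles, homogeneous vector bundles}
\maketitle

\section{Introduction}\label{intro}

Throughout, manifolds are complex, compact and connected. We write $\Bim(X)$ for the group of bimeromorphic selfmaps of a manifold $X$, $\BC(X)$ for its field of meromorphic functions, and $a(X)$ for its algebraic dimension.

\begin{Definition}[\cite{Po}, \cite{BZ}]
A group $G$ is
\begin{itemize}
\item {\sl bounded} if there is an upper bound for the orders of its finite subgroups;
\item {\sl Jordan} if its finite subgroups have commutative normal subgroups of uniformly bounded index;
\item {\sl very Jordan} if $G/G_0$ is bounded for some commutative normal subgroup $G_0$.
\end{itemize}
\end{Definition}

Each of these properties implies the next in the order: bounded, very Jordan, Jordan. T.~Bandman and Yu.~Zarhin \cite{BZ} call a manifold {\sl poor} if it has no divisors and no rational curves; a torus of algebraic dimension $0$ is an example. Their main theorem says that {\it $\Bim(X)$ is very Jordan if $X$ is a $\BP^1$-bundle over a poor K\"ahler manifold $Y$ and is not bimeromorphic to $Y\times\BP^1$}. Our aim is to find out what happens for other bases and other fibers. The closest earlier results are the following.

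\begin{Example}\label{known}
\begin{enumerate}
\item For $\BP^1$-bundles with few sections (``scarce'' bundles) over a non-uniruled K\"ahler base, the smaller group $\Aut(X)$ is very Jordan \cite{BZ23}.
\item For a conic bundle without meromorphic sections, $\Bim(X)$ is Jordan if the base is projective and non-uniruled \cite{BZ17} or is a torus \cite{Sh}.
\item If $X$ is projective and either non-uniruled or of irregularity $0$, then $\Bir(X)$ is Jordan \cite{PS14,Bi}. K\"ahler threefolds are treated in \cite{PS20,Go}, and K\"ahler spaces with a quasi-minimal model in \cite{Go}.
\item If $Y$ is a torus with $a(Y)>0$, then $\Bim(\BP(\OO_Y\oplus L))$ is not Jordan for $L=\OO_Y$ and for many other line bundles $L$ \cite{Za14,Za19}. The question of what happens for the remaining $\BP^1$-bundles over such tori is raised in the introduction of \cite{BZ23}.
\end{enumerate}
\end{Example}

\begin{Definition}
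Let $Y$ be a non-uniruled K\"ahler manifold and $p:X\to Y$ a surjective holomorphic map of manifolds. We call $(X,p,Y)$ a {\sl rationally connected fibration} if $X$ is K\"ahler and the general fiber is rationally connected. We call it a {\sl $\BP^1$-fibration} if the general fiber is $\BP^1$. Nothing is assumed about special fibers.
\end{Definition}

Every K\"ahler manifold is bimeromorphic to the total space of a rationally connected fibration \cite{Ca,GHS}. A very general point of $Y$ lies on no rational curve, so $\Bim(X)$ preserves the fibration. This gives homomorphisms
$$\tau:\Bim(X)\to\Bim(Y),\qquad \rho:\Bim(X)\to\Aut(\BC(Y)).$$
Put $\Bim(X)_p=\ker\tau$. Our first theorem allows arbitrary fibers.

\begin{Theorem}\label{main1}
Let $(X,p,Y)$ be a rationally connected fibration. Let $G$ be a group with $\Bim(X)_p\subset G\subset\Bim(X)$, and assume that the orders of $\rho(\Phi)$, for finite subgroups $\Phi\subset G$, are bounded. Then
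\begin{itemize}
\item $G$ is Jordan;
\item $G$ is very Jordan if and only if $\Bim(X)_p$ is very Jordan.
\end{itemize}
The assumption always holds for $G=\ker\rho$. It holds for $G=\Bim(X)$ if $a(\Alb(X))=0$, in particular if $a(Y)=0$.
\end{Theorem}

Thus $\Bim(X)$ is Jordan for every K\"ahler manifold that has no non-constant map to an abelian variety. By Example \ref{known}(4), no weaker condition on the Albanese torus would do. When $a(X)=0$, the group $\Bim(X)_p$ is linear algebraic, and $\Bim(X)$ is very Jordan exactly when the identity component of $\Bim(X)_p$ is nilpotent (Corollary \ref{zero}).

For one-dimensional fibers we give a complete answer over every non-uniruled K\"ahler base.

\begin{Theorem}\label{main2}
Let $(X,p,Y)$ be a $\BP^1$-fibration.
\begin{enumerate}
\item $\Bim(X)$ is very Jordan if and only if $X$ is not bimeromorphic to $Y\times\BP^1$ and at least one of the following holds:
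\begin{itemize}
\item $\Bim(X)_p$ is finite;
\item $\rho(\Bim(X))$ is at most countable.
\end{itemize}
\item $\Bim(X)$ is not Jordan if and only if $X$ is bimeromorphic over $Y$ to $\BP(\OO_Y\oplus L)$ for a line bundle $L$ and $\rho(\Bim(X))$ is uncountable.
\end{enumerate}
In particular, if $a(\Alb(Y))=0$, then $\Bim(X)$ is very Jordan unless $X$ is bimeromorphic to $Y\times\BP^1$.
\end{Theorem}

The last assertion contains the result of \cite{BZ} stated above. Over a torus, part (2) becomes a condition on the Hermitian form of $L$, which answers the question of \cite{BZ23} (Corollary \ref{tori}).

\begin{Remark}
Neither assumption on the base can be dropped from Theorem \ref{main2}: see Examples \ref{uniruled} and \ref{nonKahler}. We do not classify all K\"ahler manifolds with very Jordan $\Bim(X)$. If the fibers have dimension at least $2$ and $a(\Alb(X))>0$, then Theorem \ref{main1} need not apply to the whole group. Nor do we decide when $\Bir(F)$ is very Jordan for a rationally connected variety $F$.
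\end{Remark}

Over a poor base one has $\Bim(X)=\Aut(X)$, and the proof in \cite{BZ} rests on this. In our setting $\Bim(X)$ may be infinite-dimensional. In place of $\Aut_0(X)$ we construct a compact real torus in $\Bim(X)$. It comes from the canonical flat connections of homogeneous vector bundles on the orbits of a complex torus acting on $Y$.

Section \ref{prel} collects facts on groups and on non-uniruled manifolds. Section \ref{bundles} studies meromorphic vector bundles along torus orbits. Theorems \ref{main1} and \ref{main2} are proved in Sections \ref{rc} and \ref{p1}, and Section \ref{examples} contains examples.

\section{Preliminaries and Notation}\label{prel}

{\bf Notation and Assumptions 1.}
\begin{itemize}
\item ``General'' (``very general'') means outside a proper analytic subset (a countable union of such subsets). The Zariski topology is the analytic one.
\item Resolutions and modifications of K\"ahler spaces are chosen to be K\"ahler, and equivariant for the group acting holomorphically at that moment.
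\item $\Cl(Y)\subset\Pic(Y)$ is the group of line bundles with a non-zero meromorphic section.
\item If a complex torus $T$ acts on a K\"ahler manifold $Y$ and $L\in\Pic(Y)$, then $\varphi_L:T\to\Pic^0(Y)$ is the holomorphic homomorphism $t\mapsto t^*L\otimes L^{-1}$. Tori are written additively, and $T[n]$ is the $n$-torsion.
\item We freely use Minkowski's theorem that $\GL(n,\BQ)$ is bounded.
\end{itemize}

We quote the following results.
\begin{itemize}
\item[(F1)] The canonical class of a non-uniruled K\"ahler manifold is pseudoeffective \cite{Ou}.
\item[(F2)] If $F$ is a rationally connected variety of dimension $d$, then every finite subgroup of $\Bir(F)$ has a commutative subgroup with at most $d$ generators whose index is bounded in terms of $d$ \cite{PS16,Bi}.
\item[(F3)] For a rationally connected fibration, $p$ is projective and $R^ip_*\OO_X=0$ for $i>0$ \cite[Section 4]{CH}.
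\item[(F4)] Only finitely many prime divisors of a manifold dominate its algebraic reduction \cite{FF}. We call them {\sl horizontal}.
\item[(F5)] The cycles of bounded volume in a K\"ahler manifold form a compact complex space \cite{Li}, which is K\"ahler \cite{Va}.
\item[(F6)] Suppose that a group is a constructible subset of a compact complex space, and that its multiplication has constructible graph. Then a subgroup of finite index is meromorphically an extension of a complex torus by a connected linear algebraic group \cite[Theorem 1.2 and Section 2]{PiS}.
\end{itemize}

We say that a group has {\sl property} (R) if, for every $m$, those quotients of its finite subgroups that have exponent dividing $m$ are of bounded order. This property passes to subgroups and extensions. It holds for bounded groups and for tori.

\begin{Lemma}\label{group}
A group $G$ with property {\rm (R)} is very Jordan if and only if, for some $m\ge1$, the $m$-th powers of its elements of finite order commute with each other.
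\end{Lemma}

\begin{proof}
If finite subgroups of $G/G_0$ have order at most $c$, take $m=c!$. Conversely, let $G_0$ be generated by the $m$-th powers in question. It is a commutative normal torsion subgroup. The preimage of a finite subgroup $Q\subset G/G_0$ is locally finite, so $Q$ is a quotient of a finite subgroup of $G$. Hence the exponent of $Q$ divides $m$, and (R) bounds its order.
\end{proof}

\begin{Lemma}\label{divisors}
Let a complex torus $T$ act holomorphically on a K\"ahler manifold $Y$. Let $V$ be a projective manifold with $\BC(V)=\BC(Y)$, let $A=\Alb(V)$, and let $b:Y\to A$ be the induced holomorphic map.
\begin{enumerate}
\item After changing $V$ and modifying $Y$, the torus $T$ acts on $V$, and the algebraic reduction $\pi:Y\to V$ is holomorphic and equivariant. In particular, $b(ty)=b(y)+r(t)$ for a homomorphism $r:T\to A$.
\item $T$ acts trivially on $\BC(Y)$ if and only if $r=0$. In this case every divisor on $Y$ is $T$-invariant.
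\item $\Cl(Y)$ contains $b^*\Pic^0(A)$, and the quotient is finitely generated.
\end{enumerate}
\end{Lemma}

\begin{proof}
The closures of the general fibers of $\pi$ define a generically injective meromorphic map from $V$ to the cycle space of $Y$. Its image is $T$-invariant, K\"ahler and Moishezon, so it has a projective equivariant resolution. Resolving the graph of $\pi$ gives (1). It suffices to prove (2) and (3) on this model.

The kernel of $\Aut_0(V)\to\Alb(V)$ is linear algebraic \cite{Fu78,Li}, so it contains no non-trivial complex torus. This gives the equivalence in (2). Let $\pi$ be smooth outside $\pi^{-1}(\Delta)$, where $\Delta\subsetneq V$ is closed. A prime divisor that is neither horizontal nor contained in $\pi^{-1}(\Delta)$ agrees, outside $\pi^{-1}(\Delta)$, with the pullback of a divisor on $V$. By (F4) this leaves finitely many prime divisors. The rest of (2) follows because $T$ is connected, and (3) follows because the N\'eron--Severi group of $V$ is finitely generated.
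\end{proof}

The next statement is the K\"ahler counterpart of results of Hanamura \cite{Ha} and Prokhorov--Shramov \cite{PS14}. The use of the divisorial Zariski decomposition follows Golota \cite{Go}. We include a proof because we need this precise form.

\begin{Proposition}\label{base}
A non-uniruled K\"ahler manifold is bimeromorphic to a K\"ahler manifold $Y$ with a complex torus $T_0\subset\Aut(Y)$ such that $T_0$ is normal in $\Bim(Y)$ and $\Bim(Y)/T_0$ is bounded and at most countable.
\end{Proposition}

\begin{proof}
{\bf Step 1.} Let $Y$ be the given manifold and $\omega$ a K\"ahler class. We recall some facts from \cite[Section 3]{Bo}. A pseudoeffective class $\gamma$ has a negative part $N(\gamma)$, which is an effective real divisor. Its coefficient along a prime divisor is the limit, as $\varepsilon\to0$, of the least generic Lelong number of a closed positive current in $\gamma+\varepsilon\omega$. The map $N$ is subadditive, and the classes with $N=0$, called modified nef, form a closed cone. The components of $N(\gamma)$ have linearly independent classes, and $N(D)=D$ for each effective real combination $D$ of them.

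By (F1) we may consider the components $N_i$ of $N(K_Y)$. Let $\mu:Y'\to Y$ be a smooth modification with K\"ahler class $\omega'$. Write $K_{Y'}=\mu^*K_Y+R$ and $\mu^*\mu_*\omega'=\omega'+R'$ with $R,R'$ exceptional. A positive current $\Theta$ in $K_{Y'}+\varepsilon\omega'$ equals $\mu^*\mu_*\Theta+R-\varepsilon R'$. Hence $N(K_{Y'})\ge R$, and the support of $R$ is the whole exceptional divisor. Pushing currents forward and pulling them back gives $\mu_*N(K_{Y'})=N(K_Y)$. Therefore the space $H^2(Y,\BQ)/\sum\BQ N_i$ is a bimeromorphic invariant, and $\Bim(Y)$ acts on it. Let $B$ be the kernel of this action. The group $\Bim(Y)/B$ is bounded and at most countable.

{\bf Step 2.} Write $f\in B$ as $\nu\circ\mu^{-1}$, with smooth modifications $\mu,\nu:Y'\to Y$. The class $\mu_*\nu^*\omega=\omega+\sum a_i(f)N_i$ is modified nef. If the $a_i(f)$ were unbounded, a normalized limit would give a non-zero modified nef class $P-Q$, where $P,Q$ are effective combinations of the $N_i$ without common components. Then $P=N(P)\le N(Q)=Q$, so $P=0$ and $-Q$ is pseudoeffective, which is absurd.

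Put $n=\dim Y$ and $d_k=(\nu^*\omega)^k(\mu^*\omega)^{n-k}$. We have shown that $d_1$ is bounded. The Khovanskii--Teissier inequalities give $d_k\le d_1^k/d_0^{k-1}$. So the graphs of the elements of $B$ have bounded volume.

{\bf Step 3.} By (F5), $B$ is a subset of a compact space of cycles of $Y\times Y$. It is constructible, since it consists of the reduced irreducible cycles whose homology classes satisfy certain conditions. The relation $h=f\circ g$ is constructible too. Indeed, it says that for every $y$ there are $y',y''$ such that $(y,y')$, $(y',y'')$, $(y,y'')$ lie on the graphs of $g$, $f$, $h$ respectively. So (F6) applies. The linear algebraic part is trivial, since otherwise its orbits would cover $Y$ by rational curves. Thus $B$ contains a complex torus $T_0$ of finite index, and the action $T_0\times Y\dashrightarrow Y$ is meromorphic. Being the smallest subgroup of finite index in $B$, the torus $T_0$ is normal in $\Bim(Y)$.

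{\bf Step 4.} Send a general $y\in Y$ to the graph of the map $t\mapsto ty$. This is a generically injective meromorphic map from $Y$ to the cycle space of $T_0\times Y$. It is equivariant if $t\in T_0$ acts on cycles through translation by $-t$ in the first factor. An equivariant resolution of the image is the required model.
\end{proof}

From now on the base $Y$ of a fibration is chosen as in Proposition \ref{base} and Lemma \ref{divisors}(1), and $X$ is modified accordingly. A finite subgroup of $\Bim(X)_p$ acts faithfully on a general fiber. So by (F2) the group $\Bim(X)_p$ is Jordan and has property (R). By Proposition \ref{base}, {\it the group $\Bim(X)$ has property} (R).

\section{Meromorphic vector bundles along torus orbits}\label{bundles}

In this section $Y$ is any K\"ahler manifold, $\mathcal M_Y$ is its sheaf of meromorphic functions, and $K=\BC(Y)$. Let $\CC(Y)$ be the category whose objects are coherent sheaves on $Y$ and whose morphisms $E\to E'$ are the global sections of $\sHom(E,E')\otimes\mathcal M_Y$. Every object is isomorphic to its double dual. We therefore represent objects by reflexive sheaves and subobjects by saturated subsheaves. A morphism is then a holomorphic map $E\to E'(D)$ for some divisor $D$, and an isomorphism is biholomorphic outside a divisor.

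The category $\CC(Y)$ is Tannakian over $K$, with fiber functor $E\mapsto E\otimes\mathcal M_{Y,y}$. A {\sl Tannakian subcategory} is a full subcategory closed under sums, tensor products, duals and subquotients. After extension of scalars to $\overline K$, a finitely generated one becomes the category of representations of a linear algebraic group \cite{De}. Consequently its Tannakian subcategories are finitely generated, and its groups $\Ext^1$ are finite-dimensional over $K$.

\begin{Lemma}\label{tannaka}
Let $\DD\subset\CC(Y)$ be a finitely generated Tannakian subcategory. Let $\Gamma\subset\Aut(Y)$ be a commutative torsion group that acts trivially on $K$ and preserves $\DD$. Then there is $m\ge1$ such that
\begin{enumerate}
\item every simple object of $\DD$ is $m\Gamma$-invariant up to isomorphism;
\item every object of $\DD$ is a subobject of an $m\Gamma$-invariant one.
\end{enumerate}
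\end{Lemma}

\begin{proof}
(1) Let $H$ be the group of $\DD$ over $\overline K$, and $R$ its quotient by the unipotent radical. The group $\Gamma$ acts on $\DD$ by $K$-linear tensor equivalences, so it maps to $\mathrm{Out}(H)$ and then to $\mathrm{Out}(R)$.

The group $\mathrm{Out}(R)$ acts on the character lattice of the connected center of $R^0$ with finite kernel. Indeed, a subgroup of finite index in the kernel is represented by automorphisms that are trivial on $R^0$ and on $R/R^0$. Their classes come from the finite group $H^1(R/R^0,Z(R^0))$. Hence $\mathrm{Out}(R)$ is bounded, and some $m\Gamma$ maps trivially to it.

A simple object $E$ becomes semisimple over $\overline K$. So for $t\in m\Gamma$ we have $\Hom(E,t^*E)\otimes_K\overline K\ne0$, and $E\cong t^*E$.

(2) We use induction on the length. Let $0\to E_1\to E\to E_2\to0$ be exact, with $E_2$ simple and $E_1$ contained in an invariant object $E_1'$. The universal extension
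$$0\to E_1'\to E'\to E_2\otimes_K\Ext^1_{\DD}(E_2,E_1')\to0$$
depends only on $\DD$ and the isomorphism classes of $E_1'$ and $E_2$. So $E'$ is invariant. The push-out of $E$ along $E_1\to E_1'$ embeds into $E'$ if it is non-split, and into $E'\oplus E_2$ in any case.
\end{proof}

Let $T=\ft/\Lambda$ be a complex torus. We identify $\Pic^0(T)$ with the group of unitary characters $\chi$ of $\Lambda$ and write $L_\chi$ for the corresponding line bundle. A vector bundle on $T$ is {\sl homogeneous} if it is isomorphic to all of its translates. By Matsushima and Morimoto \cite{Ma,Mo}, such a bundle is defined by a representation of $\Lambda$. We use their theorem in the following form.

\begin{Lemma}\label{homogeneous}
Every homogeneous bundle $U$ on $T$ has a canonical flat smooth connection $\nabla$ whose monodromy is a sum of unitary characters. We call the set of these characters the {\sl spectrum} of $U$.
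\begin{enumerate}
\item $\nabla$ is compatible with tensor products, duals and translations. All holomorphic morphisms of homogeneous bundles are parallel.
\item Parallel transport defines an action of the group $\ft$ on $U$ by holomorphic automorphisms covering the translations.
\item A character $\chi$ is in the spectrum if and only if $\Hom(L_\chi,U)\ne0$, and if and only if $\Hom(U,L_\chi)\ne0$.
\item For a finite set $\Sigma$ and an integer $n$ there is a homogeneous bundle $U$ with spectrum $\Sigma$ such that $\Hom(U,U')\otimes U\to U'$ is onto for all homogeneous $U'$ of rank at most $n$ with spectrum in $\Sigma$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A representation of $\Lambda$ is a sum of unipotent representations twisted by characters. Multiplying a character by the exponential of a complex linear form, we make it unitary. Extending the logarithm of the unipotent part real linearly to $\ft$ trivializes that part smoothly. So $U$ is the smooth bundle $\bigoplus L_\chi\otimes M_\chi$ with holomorphic structure
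$$\overline\partial=\nabla^{0,1}+\sum N_j\,d\bar z_j .$$
Here $\nabla$ is the unitary flat connection, and the $N_j$ are commuting nilpotent operators on the vector spaces $M_\chi$. Tensor products, duals and translates have the same form.

Expand a holomorphic section as $\sum c_\xi e^{2\pi i\xi}$, where the $\xi$ are real linear forms on $\ft$. Then $(2\pi i\,\partial\xi/\partial\bar z_j+N_j)c_\xi=0$ for all $j$. By nilpotency, $c_\xi=0$ for $\xi\ne0$. So holomorphic sections, and hence morphisms, are parallel. Applied to the identity map, this shows that $\nabla$ is unique. This proves (1). Parallel transport commutes with $\nabla$ and the $N_j$, which proves (2).

By (1), morphisms are just homomorphisms of the $\BC[N_1,N_2,\dots]$-modules $M_\chi$. This gives (3). For (4), take $M_\chi=\BC[N_1,N_2,\dots]/(N_1,N_2,\dots)^n$ for all $\chi\in\Sigma$.
\end{proof}

Let $\alpha:Y\times T\to Y$ be a holomorphic action. For a sheaf $E$ on $Y$ we denote by $E^y$ the restriction of $\alpha^*E$ to $\{y\}\times T$.

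\begin{Lemma}\label{orbits}
Assume that $T$ acts trivially on $K$. Let $\DD\subset\CC(Y)$ be a finitely generated Tannakian subcategory preserved by a Zariski dense torsion subgroup $\Gamma\subset T$. Let $E_1\subset E$ be objects of $\DD$. Then for very general $y$, both sheaves are locally free along the orbit $Ty$, the bundle $E^y$ is homogeneous, and $E_1^y$ is a parallel subbundle of $E^y$.
\end{Lemma}

\begin{proof}
Take $m$ from Lemma \ref{tannaka}. The group $m\Gamma$ is countable and Zariski dense. Suppose first that $E$ is $m\Gamma$-invariant. Choose an isomorphism $t^*E\cong E$ for each $t\in m\Gamma$. Each is biholomorphic outside a divisor, and divisors are $T$-invariant by Lemma \ref{divisors}. So all of them are biholomorphic near a very general orbit. The points of this orbit where $E$ is not locally free form a proper analytic $m\Gamma$-invariant subset, which must be empty. The stabilizer of the isomorphism class of $E^y$ is a constructible, hence Zariski closed, subgroup of $T$ containing $m\Gamma$. Thus $E^y$ is homogeneous. This applies in particular to all objects of rank one.

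Next suppose that $E$ is locally free and homogeneous along very general orbits, and that $E_1\subset E$ has rank $s$. The map $\det E_1\to\bigwedge^sE$ restricts to a non-zero morphism of homogeneous bundles on a very general orbit. This morphism is parallel, so it vanishes nowhere. Hence it is the Pl\"ucker map of a subbundle of $E$ near the orbit. This subbundle equals $E_1$, because $E_1$ is saturated. So $E_1^y$ is parallel, and it is homogeneous by Lemma \ref{homogeneous}(2). By Lemma \ref{tannaka}(2), these two cases prove the lemma.
\end{proof}

The Euler characteristic argument in the next proof is of the kind used by Duncan and Sharma \cite{DS} to bound Amitsur groups.

\begin{Lemma}\label{norm}
Let $q:W\to Y$ be a surjective holomorphic map of K\"ahler manifolds with rationally connected general fiber. Let $g\in\Bim(W)$ act trivially on $K\subset\BC(W)$, with $g^n=id$. If $\psi\in\BC(W)^*$ and $f=\prod_{i=0}^{n-1}(g^i)^*\psi$ lies in $K$, then $f^{(\dim W+1)!}$ is an $n$-th power in $K$.
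\end{Lemma}

\begin{proof}
Let $V_W\to V$ be a morphism of projective manifolds inducing $K\subset\BC(W)$, and let $V_W\dashrightarrow R\to V$ be its relative maximal rationally connected fibration. The general fibers of $R\to V$ are not uniruled \cite{GHS}. Hence $W\dashrightarrow R$ contracts the very general fibers of $q$, and $\BC(R)=K$. So $\BC(W)=K(F)$ for a smooth projective geometrically rationally connected $K$-variety $F$, of dimension $d\le\dim W$. We choose $F$ so that $g$ acts regularly.

Since $\sum_i(g^i)^*\dv\psi=0$, the coefficients of $\dv\psi$ add up to zero on each $g$-orbit of prime divisors. So $\dv\psi=g^*D-D$ for a divisor $D$ on $F$. The map $h\mapsto\psi^kg^*h$ induces $K$-linear operators on the spaces $H^i(F,\OO(kD))$, whose $n$-th powers are multiplication by $f^k$. Taking determinants, we see that $f^{kP(k)}$ is an $n$-th power, where $P(k)=\chi(F,\OO(kD))$.

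Now $P$ is a polynomial of degree at most $d$ with $P(0)=1$. Its $(d+1)$-st difference vanishes, so $1$ is an integral combination of $P(1),\dots,P(d+1)$. Thus $(d+1)!$ is an integral combination of the numbers $kP(k)$.
\end{proof}

\section{Rationally connected fibrations}\label{rc}

{\bf Notation and Assumptions 2.}
\begin{itemize}
\item $(X,p,Y)$ is a rationally connected fibration and $K=\BC(Y)$.
\item Consider the subgroup of $T_0$ generated by the $\tau(g)$, where $g\in\ker\rho\cap\tau^{-1}(T_0)$ has finite order. Let $T=\ft/\Lambda$ be the identity component of its Zariski closure.
\item $\cS$ is the set of elements of finite order in $\tau^{-1}(T)$.
\end{itemize}
By construction, $T$ acts trivially on $K$, and $\tau(\cS)$ generates a Zariski dense torsion subgroup of $T$. By Proposition \ref{base}, every finite subgroup of $\ker\rho$ has a subgroup of bounded index in $\tau^{-1}(T)$.

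\begin{Lemma}\label{category}
Let $\DD\subset\CC(Y)$ be the Tannakian subcategory generated by the sheaves $\sEnd(p_*M)$, $M\in\Pic(X)$.
\begin{enumerate}
\item $\DD$ is finitely generated.
\item $\DD$ is preserved by $\tau(g)$ for every $g\in\tau^{-1}(T_0)$.
\item $X$ is bimeromorphic over $Y$ to a subspace of $\BP(E)$ for some $E\in\DD$.
\item For large $N$, all objects of $\DD$ become trivial in $\CC(X_N)$, where $X_N$ is a resolution of the main component of the $N$-th fiber power of $X$ over $Y$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) By (F3), the group $\Pic(X)/p^*\Pic(Y)$ is generated by finitely many line bundles $M_i$ that are very ample on general fibers. Twisting $M$ by $p^*\Pic(Y)$ does not change $\sEnd(p_*M)$, so let $M=\bigotimes M_i^{k_i}$. Put $B=\bigotimes M_i$. By Serre's vanishing theorem on a very general fiber, for large $n$ the objects $p_*B^n$ and $p_*(M\otimes B^n)$ are quotients of $\bigotimes\Sym^np_*M_i$ and $\bigotimes\Sym^{n+k_i}p_*M_i$. Multiplication embeds $p_*M$ into $\sHom(p_*B^n,p_*(M\otimes B^n))$. So $\DD$ lies in the category generated by the $p_*M_i$.

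(2) Write $g=\nu\circ\mu^{-1}$ with modifications $\mu,\nu$, and let $M'$ be the double dual of $\mu_*\nu^*M$. Then $\tau(g)^*p_*M$ is a subobject of $p_*M'$. Hence $\tau(g)^*\sEnd(p_*M)$ is a subquotient of $\sEnd(p_*M')$.

(3) Let $E_0=p_*M_1$ have rank $n$. Take $E=\Sym^nE_0\otimes(\det E_0)^{-1}$, which is a summand of $\sEnd(E_0)^{\otimes n}$, and use the Veronese embedding.

(4) If $p_*M$ has rank $n\ge1$, then $n+1$ general points of a general fiber of $p$ give a projective frame in the fiber of $\BP(p_*M)$. So $\sEnd(p_*M)$ is trivial on $X_N$ for $N>n$. Now use (1) and the fact that subquotients of trivial objects are trivial.
\end{proof}

We fix $E$ as in (3). By Lemma \ref{orbits}, $E^y$ is homogeneous for very general $y$.

\begin{Lemma}\label{constant}
There is a finite set $\Sigma\subset\Pic^0(T)$ that contains the spectrum of $E^y$ for very general $y$.
\end{Lemma}

\begin{proof}
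{\bf Step 1.} Let $\mathcal P$ be the Poincar\'e bundle on $\Pic^0(T)\times T$. Consider the direct image of degree $\dim T$ of $\alpha^*E\otimes\mathcal P^{-1}$ on $Y\times\Pic^0(T)$. Being the top direct image, it commutes with base change. By Serre duality and Lemma \ref{homogeneous}(3), the fiber of its support over a very general $y$ is the spectrum of $E^y$. The support is $T$-invariant.

Let $Y'$ be an equivariant resolution of a component of the support that dominates $Y$, and let $\chi:Y'\to\Pic^0(T)$ be the projection. We must show that $\chi$ is constant. The map $Y'\to Y$ is generically finite. So $K'=\BC(Y')$ is finite over $K$, and the divisible group $T$ acts trivially on $K'$. Let $\DD'\subset\CC(Y')$ be generated by the pullback of $\DD$. We keep the letter $E$ for the pullback of $E$.

{\bf Step 2.} Push $\sHom((\chi\times id)^*\mathcal P,\alpha^*E)$ forward from $Y'\times T$ to $Y'$ and evaluate at $0\in T$. The image is a subobject $E_\chi\subset E$ of some rank $s\ge1$. By generic base change, its fiber at a very general $y$ is the fiber at $0$ of the subbundle
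$$\Hom(L_{\chi(y)},E^y)\otimes L_{\chi(y)}\subset E^y .$$
By Lemma \ref{orbits}, $E_\chi^y$ is a parallel subbundle, and so is the displayed one. So they coincide. Thus the line bundle $L=\det E_\chi\in\DD'$ satisfies $L^y\cong L_{\chi(y)}^{\otimes s}$ for very general $y$.

{\bf Step 3.} We show that $\varphi_L=0$. Let $q:W\to Y'$ be a resolution of the main component of $X_N\times_YY'$. Its general fiber is rationally connected. By Lemma \ref{category}(4), $q^*L$ has a non-zero meromorphic section $e$.

Take $m$ from Lemma \ref{tannaka} for $\DD'$. Let $g$ be the $m$-th power of an element of $\cS$, let $n$ be its order, and let $t=\tau(g)$. Then $g$ acts diagonally on $W$, and $t^*L\otimes L^{-1}$ has a non-zero meromorphic section $u$. Put
$$\psi=\frac{e\cdot q^*u}{g^*e}\in\BC(W)^* .$$
Then $\prod_{i=0}^{n-1}(g^i)^*\psi$ is the pullback of $f=\prod_{i=0}^{n-1}(it)^*u\in K'$. Divisors on $Y'$ are $T$-invariant, so $\dv f=n\dv u$. By Lemma \ref{norm}, the divisor $m'\dv u$ is principal, where $m'=(\dim W+1)!$. Hence $mm'\varphi_L$ vanishes on $\tau(\cS)$. By density, $\varphi_L=0$.

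By the seesaw principle, $L^y$ does not depend on $y$. So $s\chi$ is constant, and therefore $\chi$ is constant.
\end{proof}

\begin{Proposition}\label{center}
There are a compact real torus $Z$ and a homomorphism $\theta$ from $Z$ to the center of $\tau^{-1}(T)$ such that $\tau\circ\theta:Z\to T$ is continuous and surjective.
\end{Proposition}

\begin{proof}
Let $Z$ be the closure of the image of $\ft$ in the compact group of those unitary automorphisms of the flat bundle $\bigoplus_{\chi\in\Sigma}L_\chi$ that cover translations. It is a compact real torus that maps onto $T$. On every homogeneous bundle with spectrum in $\Sigma$, the action of $\ft$ extends to $Z$, and morphisms are $Z$-equivariant. So an element $z\in Z$ over $t\in T$ gives, for very general $y$, an isomorphism from the fiber of $E$ at $y$ to the fiber at $ty$.

{\bf Step 1.} These isomorphisms depend meromorphically on $y$. To see this, take $U$ from Lemma \ref{homogeneous}(4) for $\Sigma$ and the rank of $E$. Let $\HH$ be the direct image on $Y$ of $\sHom(\mathrm{pr}_T^*U,\alpha^*E)$. Restricting the evaluation map to $Y\times\{0\}$ and $Y\times\{t\}$ gives maps of coherent sheaves
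$$\epsilon_0:\HH\otimes_\BC U_0\to E,\qquad \epsilon_t:\HH\otimes_\BC U_t\to t^*E,$$
where $U_0,U_t$ are fibers of $U$. At a very general $y$, these are fibers of the $Z$-equivariant surjection $\Hom(U,E^y)\otimes U\to E^y$. Hence the constant linear map $z:U_0\to U_t$ takes $\ker\epsilon_0$ to $\ker\epsilon_t$ at very general points, and therefore in $\CC(Y)$. It induces an isomorphism $E\to t^*E$ in $\CC(Y)$ with the prescribed values. So $Z$ acts bimeromorphically on $\BP(E)$.

{\bf Step 2.} Over a Zariski open subset of $Y$, the image of $X$ in $\BP(E)$ is cut out by a subobject of $\Sym^kE$ for large $k$. By Lemma \ref{orbits}, this subobject is parallel along very general orbits. So it is invariant under $\ft$, and by continuity under $Z$. We obtain $\theta:Z\to\tau^{-1}(T)$.

Let $g\in\tau^{-1}(T)$ and $s=\tau(g)$. The graph of $g$ in $\BP(E)\times_Y\BP(s^*E)$ is cut out by a subobject of $\Sym^kE\otimes\Sym^ks^*E$. This object lies in $\DD$ by Lemma \ref{category}(2). So the graph is $Z$-invariant for the same reason. The action of $Z$ on $(s^*E)^y$ is the translate of its action on $E^y$. Hence the invariance of the graph means that $g$ commutes with $\theta(Z)$.
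\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By assumption, every finite subgroup of $G$ has a subgroup $\Phi$ of bounded index that lies in $\tau^{-1}(T)$. Torsion points of $T$ lift to torsion points of $Z$. So there is a finite group $Z_1\subset\theta(Z)$ with $\tau(Z_1)\supset\tau(\Phi)$. Since $Z_1$ is central in $\tau^{-1}(T)$, the group $\Phi_1=Z_1\Phi\cap\Bim(X)_p$ is finite, and
\begin{equation}\label{product}
\Phi\subset Z_1\Phi_1 .
\end{equation}
As $\Bim(X)_p$ is Jordan, so is $G$.

By \eqref{product}, there is $m$ such that for every $g\in G$ of finite order we have $g^m=zc$, with $z\in\theta(Z)$ and $c\in\Bim(X)_p$ of finite order. If $\Bim(X)_p$ is very Jordan, then for some $m'$ all such $c^{m'}$ commute. Then all $g^{mm'}$ commute, and $G$ is very Jordan by Lemma \ref{group}. The converse holds because subgroups of very Jordan groups are very Jordan.

Finally, if $a(\Alb(X))=0$, then $A=0$ in Lemma \ref{divisors}. So $T_0$ acts trivially on $K$, and $\Bim(X)$ satisfies the assumption by Proposition \ref{base}.
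\end{proof}

In algebraic dimension $0$ the fiberwise group can be described explicitly. The isotriviality argument below goes back to Fujiki \cite{Fu83}.

\begin{Corollary}\label{zero}
Assume that $a(Y)=0$. Then there are a projective variety $F$, birational to the general fiber of $p$, and a linear algebraic group $H$ acting on $F$, such that $\Bim(X)_p$ is isomorphic to the centralizer of $H$ in $\Bir(F)$. The group $\Bim(X)$ is very Jordan if and only if this centralizer is.

If $a(X)=0$, then $\Bim(X)_p$ is a linear algebraic group, and $\Bim(X)$ is very Jordan if and only if the identity component of $\Bim(X)_p$ is nilpotent.
\end{Corollary}

\begin{proof}
Let $E$ have rank $n$. Over a Zariski open subset of $Y$, the projective frames of $\BP(E)$ form a principal $\PGL(n,\BC)$-bundle, which is Zariski open in $\BP(E^{\oplus n})$. Among its meromorphic reductions $P$ to algebraic subgroups $H$, choose one with $H$ minimal. Its closure $\overline P$ is irreducible, since a component would be a reduction to a subgroup of finite index.

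The group $H$ acts rationally on the algebraic reduction of $\overline P$. Invariant functions come from $Y$, so they are constant. By Rosenlicht's theorem there is a dense orbit $H/H_1$. A fiber of the equivariant meromorphic map $\overline P\dashrightarrow H/H_1$ is a reduction to $H_1$. So $H_1=H$ and $a(\overline P)=0$.

The frames in $P$ carry the fibers of $X$ to subvarieties of $\BP^{n-1}$. This defines a meromorphic map from $\overline P$ to a Chow variety, which must be constant. So $X$ is bimeromorphic to $P\times^HF$ for an $H$-invariant subvariety $F$. The same argument applied to graphs shows that $\Bim(X)_p$ is the centralizer of $H$ in $\Bir(F)$. Now apply Theorem \ref{main1}.

If $a(X)=0$, then $H$ has a dense orbit $H/H_2$ in $F$, and the centralizer is $N_H(H_2)/H_2$. In a connected linear algebraic group the elements of finite order lie in maximal tori, and the torsion of a torus is divisible and Zariski dense. So by Lemma \ref{group} the centralizer is very Jordan if and only if it has a unique maximal torus. This means that its identity component is nilpotent.
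\end{proof}

\section{$\BP^1$-fibrations over non-uniruled K\"ahler manifolds}\label{p1}

{\bf Notation and Assumptions 3.}
\begin{itemize}
\item $(X,p,Y)$ is a $\BP^1$-fibration, $K=\BC(Y)$, and $V,\pi,A,b,r$ are as in Lemma \ref{divisors} for the torus $T_0$.
\item Sections of $p$ are meromorphic. We call $X$ {\sl trivial} if it is bimeromorphic to $Y\times\BP^1$. Since $Y$ is not uniruled, such a map can be chosen over $Y$.
\item $\Gamma=T_0\cap\tau(\Bim(X))$, and $S$ is the identity component of the Zariski closure of $\Gamma$.
\item $\fg=p_*T_{X/Y}\in\CC(Y)$, and $\fa$ is the Lie algebra over $K$ of its meromorphic sections.
\end{itemize}

The general fiber of $\fg$ is $\mathfrak{sl}_2$, and $X$ is bimeromorphic to the conic of nilpotent lines in $\fg$. In particular, we may take $X$ to be K\"ahler. The elements of $\Bim(X)$ over $t\in T_0$ correspond to Lie algebra isomorphisms $t^*\fg\to\fg$ in $\CC(Y)$. Recall that the automorphism group of $\mathfrak{sl}_2$ is the special orthogonal group of its Killing form.

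\begin{Lemma}[cf. \cite{BZ17,Sh}]\label{fiberwise}
\begin{enumerate}
\item $\dim_K\fa\in\{0,1,3\}$.
\item If $\fa=0$, then $\Bim(X)_p$ embeds into $(\BZ/2\BZ)^2$. If $\fa\ne0$, then $\Bim(X)_p$ is infinite and its centralizer in $\Bim(X)$ lies in $\ker\rho$.
\item If $p$ has at most one section, then finite subgroups of $\Bim(X)_p$ embed into $(\BZ/2\BZ)^2$.
\item $\Bim(X)_p$ is very Jordan if and only if $X$ is not trivial.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) By Cramer's rule, $K$-independent sections are independent at a general point, so $\dim\fa\le3$. A two-dimensional $\fa$ has a basis $h,e$ with $[h,e]=2e$. The unique third member of the $\mathfrak{sl}_2$-triple is then meromorphic, a contradiction.

(2) For $g\in\Bim(X)_p$ the endomorphism $g-g^{-1}$ of $\fg$ is skew, so it equals $\ad w$ with $w\in\fa$. If $\fa=0$, then $g^2=id$. A finite subgroup of exponent $2$ in $\PGL(2,\BC)$ has order at most $4$, which gives the first claim.

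For $w\in\fa$ and all but finitely many $\varepsilon\in\BC^*$, the Cayley transform $(1+\varepsilon\ad w)(1-\varepsilon\ad w)^{-1}$ lies in $\Bim(X)_p$ and determines $\varepsilon w$. So if $\fa\ne0$, then $\Bim(X)_p$ is infinite and its centralizer acts trivially on $\fa$. This action is semilinear, so the centralizer acts trivially on $K$.

(3), (4) An element of finite order greater than $2$ has three distinct constant eigenvalues on $\fg$. Two of its eigenlines are nilpotent, and they give two sections that it fixes. This proves (3). Three distinct sections make $X$ trivial. So for non-trivial $X$ all such elements fix the same two sections and commute. Apply Lemma \ref{group} with $m=2$. For trivial $X$ the group contains $\PGL(2,\BC)$, which is not very Jordan.
\end{proof}

\begin{Lemma}\label{easy}
If $\fa=0$, then $\Bim(X)$ is very Jordan. If $p$ has at most one section, then $\Bim(X)$ is Jordan.
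\end{Lemma}

\begin{proof}
Let $G\subset\tau^{-1}(T_0)$ be a subgroup such that $G\cap\Bim(X)_p$ embeds into $(\BZ/2\BZ)^2$. This intersection contains all commutators of $G$ and is centralized by all sixth powers. Hence the twelfth powers in $G$ commute. For the first claim take $G=\tau^{-1}(T_0)$ and use Lemma \ref{group}. For the second take $G$ finite; by (R), the twelfth powers generate a subgroup of bounded index. In both cases Proposition \ref{base} finishes the proof.
\end{proof}

The next lemma will also be applied to a double cover of $Y$.

\begin{Lemma}\label{correction}
In the situation of Lemma \ref{divisors}, let $L\in\Pic(Y)$ satisfy $\varphi_L(T)\subset b^*\Pic^0(A)$. Then there are a subtorus $T_1\subset T$ with $r(T_1)=r(T)$, an integer $m\ge1$ and a divisor $D$ on $Y$ such that $\varphi_{\OO(D)}=m\varphi_L$ on $T_1$.
\end{Lemma}

\begin{proof}
Put $\Lambda=H_1(T,\BQ)$ and $W=H_1(A,\BQ)$, so that $W^*\subset H^1(Y,\BQ)$. The maps $r$ and $\varphi_L$ induce morphisms of Hodge structures $r:\Lambda\to W$ and $\varphi:\Lambda\to W^*$. By Poincar\'e's reducibility theorem, the image of $(r,\varphi)$ contains the graph of a morphism $\psi:r(\Lambda)\to W^*$. Let $T_1$ be the subtorus on which $\varphi=\psi\circ r$.

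The form $\varphi(x)(ry)$ on $\Lambda$ is, up to sign, the first Chern class of $L$ on an orbit. So it is alternating. Choose a Hodge complement $W'$ to $r(\Lambda)$ in $W$. The pairing $\psi(x)(w)$ on $r(\Lambda)\times W$ extends to a rational alternating form on $W$ that vanishes on $W'\times W'$. This form has type $(1,1)$. So a multiple of it is the class of a line bundle on $A$. The pullback of that line bundle is the required $\OO(D)$.
\end{proof}

We now apply Zarhin's theta group construction \cite{Za14,Za19}.

\begin{Lemma}\label{theta}
Let $X=\BP(\OO_Y\oplus L)$. Assume that a subtorus $T\subset T_0$ satisfies $\varphi_L(T)\subset b^*\Pic^0(A)$ and $r(T)\ne0$. Then $\Bim(X)$ is not Jordan.
\end{Lemma}

\begin{proof}
Take $T_1,m,D$ from Lemma \ref{correction}, and an ample line bundle $M$ on $A$. Let $\ell$ be a large prime and $km\equiv1\pmod\ell$. The line bundles $L_1=L(-kD)$ and $L_2=L_1\otimes b^*M^\ell$ are $T_1[\ell]$-invariant, and each $\BP(\OO_Y\oplus L_i)$ is bimeromorphic to $X$.

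The automorphisms of $L_i$ covering $T_1[\ell]$ form a central extension of $T_1[\ell]$ by $\BC^*$, which embeds into $\Bim(X)$. The ratio of the two commutator pairings is the pairing of $b^*M^\ell$. On points $x/\ell,y/\ell$, with $x,y$ in the lattice of $T_1$, it equals $\exp(\pm2\pi i\,c_1(M)(rx,ry)/\ell)$. This is non-trivial for large $\ell$, because $M$ is ample on $r(T_1)\ne0$. So one of the two extensions is not commutative. It contains a non-commutative group of order $\ell^3$, whose commutative subgroups have index at least $\ell$.
\end{proof}

\begin{Proposition}\label{dichotomy}
Assume that $\fa\ne0$. Then $\Gamma$ contains a subtorus $T$ such that $\Gamma/T$ is finitely generated. If $r(T)\ne0$, then
\begin{itemize}
\item if $p$ has at least two sections, $\Bim(X)$ is not Jordan;
\item otherwise, for all large primes $\ell$, there is an element of order $\ell$ in $\Bim(X)\setminus\ker\rho$.
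\end{itemize}
\end{Proposition}

\begin{proof}
If $X$ is trivial, then $\Gamma=T_0$ and Lemma \ref{theta} applies. Assume that $X$ is not trivial. If $\fa=Kv$, then $\ad v$ has eigenvalues $0,\pm\sqrt d$ with $d\in K$. We distinguish four cases.

\smallskip
{\bf Case A.} {\it $\fa=Kv$ and $d$ is a non-zero square.} This is exactly the case in which $p$ has two sections. We may take $d=1$. Then $\fg=\OO v\oplus L\oplus L^{-1}$, and $X$ is bimeromorphic to $\BP(\OO_Y\oplus L)$. Every element of $\Bim(X)$ sends $v$ to $\pm v$. The lifts of $t$ that fix $v$ are the isomorphisms $t^*L\to L$ in $\CC(Y)$. So $\varphi_L^{-1}(\Cl(Y))$ has index at most $2$ in $\Gamma$. Let $T$ be the identity component of $\varphi_L^{-1}(b^*\Pic^0(A))$, and apply Lemmas \ref{divisors}(3) and \ref{theta}.

\smallskip
{\bf Case B.} {\it $\fa=Kv$ and $d=0$.} Let $E=v^\perp\subset\fg$, and define $\lambda:E\to\OO$ in $\CC(Y)$ by $[w,v]=\lambda(w)v$. The extension $0\to\OO v\to E\to\OO\to0$ has a class $\eta$ in the $K$-vector space $\Ext^1_{\CC(Y)}(\OO,\OO)$. Since $\dim\fa=1$, we have $\eta\ne0$. The manifold $X$ is bimeromorphic to the projective closure of the affine line bundle $\lambda^{-1}(1)$. So $t\in\Gamma$ if and only if $t^*\eta\in K\eta$. We show that $S\subset\Gamma$.

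The image of $\lambda$ has the form $I(D)$, where $I$ is an ideal whose zero set $Q$ has codimension at least $2$. For $t\in\Gamma$ the sets $t^{-1}Q$ and $Q$ coincide outside a divisor. So those components of $Q$ that lie in no divisor are permuted by $\Gamma$, and are $S$-invariant. After an $S$-equivariant modification of $Y$, we may therefore assume that $E$ is a holomorphic extension of $\OO$ by $\OO$ outside a divisor. Pulling back and pushing out along $\OO(-D')\to\OO\to\OO(D')$ for a large divisor $D'$, we see that $\eta$ lies in the subspace
$$\HH=\varinjlim_{D'}H^1(Y,\OO(D'))\subset\Ext^1_{\CC(Y)}(\OO,\OO).$$

Let $D_h$ be the sum of the horizontal prime divisors; it is $S$-invariant. The divisors $kD_h+\pi^*\Delta$ are cofinal. By the Leray spectral sequence and Serre's vanishing theorem, $\HH=\varinjlim\HH_k$, where $\HH_k$ is the finite-dimensional $K$-space of rational sections of $R^1\pi_*\OO(kD_h)$. This sheaf is an $S$-equivariant vector bundle over an invariant Zariski open subset of $V$. Choose $k$ such that $\eta$ comes from $\HH_k$. The preimage of $K\eta$ in $\HH_k$ defines a rational section of a Grassmann bundle. Its stabilizer in $S$ is Zariski closed and equals $\Gamma\cap S$. So $S\subset\Gamma$, and we take $T=S$.

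An element of $\Bim(X)_p$ preserves $\lambda$ and multiplies $v$ by some $c\in K^*$. Then $c\eta=\eta$, so $c=1$. Hence $\Bim(X)_p=\exp(K\ad v)\cong K$ is uniquely divisible. If $r(T)\ne0$ and $\ell$ is large, choose $t\in T[\ell]$ with $r(t)\ne0$, and a lift $g$ of $t$. The unique $\ell$-th root $g_1$ of $g^\ell$ in $\Bim(X)_p$ commutes with $g$. So $gg_1^{-1}$ is the required element.

\smallskip
{\bf Case C.} {\it $\fa=Kv$ and $d$ is not a square.} The class of $d$ modulo squares is $\Gamma$-invariant. So the branch divisor of the normal double cover defined by $\sqrt d$ is $S$-invariant. Hence a finite cover $S'$ of $S$ acts on the double cover and commutes with its involution $\sigma$. Let $Y'$ be an equivariant resolution. Then $\BC(Y')=K(\sqrt d)$. Let $A',b',r'$ be the data of Lemma \ref{divisors} for $Y'$.

In $\CC(Y')$ we have $\fg=\OO v_0\oplus L\oplus\sigma^*L$, where $v_0=v/\sqrt d$. The Killing form gives a $\sigma$-symmetric meromorphic map $h:L\otimes\sigma^*L\to\OO$. For $s\in S'$, call an isomorphism $u:s^*L\to L$ in $\CC(Y')$ {\sl unitary} if the function $h\circ(u\otimes\sigma^*u)/s^*h$ equals $1$. For any $u$, the divisor of this function is
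\begin{equation}\label{unitary}
\dv h-s^*\dv h+\dv u+\sigma^*\dv u .
\end{equation}
Unitary isomorphisms correspond to automorphisms of $\fg$ over $s$ that commute with $\sigma$ and fix $v_0$. So the $s$ that admit a unitary isomorphism form a subgroup $\Gamma'$ of index at most $2$ in the preimage of $\Gamma$. In particular, $\Gamma'$ is Zariski dense in $S'$.

Twisting $L$ by a divisor, we may assume that $\dv h$ is a sum of distinct $\sigma$-invariant prime divisors. Along such primes, $\dv u+\sigma^*\dv u$ has even multiplicity. So \eqref{unitary} shows that $\dv h$ is invariant under $\Gamma'$, and hence under $S'$. It follows that $\sigma^*\varphi_L=-\varphi_L$.

Let $\Gamma''=\varphi_L^{-1}(\Cl(Y'))$, so that $\Gamma'\subset\Gamma''$. If $w$ is a non-zero meromorphic section of $\varphi_L(s)$, then $u=w/\sigma^*w$ is one of $\varphi_L(2s)$. For this $u$ the divisor \eqref{unitary} vanishes, so a constant multiple of $u$ is unitary. Thus $2\Gamma''\subset\Gamma'$. Let $T'$ be the identity component of $\varphi_L^{-1}(b'^*\Pic^0(A'))$. Then $T'=2T'\subset\Gamma'$, and $\Gamma'/T'$ is finitely generated by Lemma \ref{divisors}(3). Let $T$ be the image of $T'$ in $S$.

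If $r(T)\ne0$, then $r'(T')\ne0$. Apply Lemma \ref{correction} on $Y'$ to get $T_1,m,D$. For a large prime $\ell$, choose $k$ with $2km\equiv-1\pmod\ell$, and put $L_1=L(kD-k\sigma^*D)$. This does not change $\dv h$, and $\varphi_{L_1}=(1+2km)\varphi_L$ on $T_1$. Choose $s\in T_1[\ell]$ with $r'(s)\ne0$. There is a holomorphic isomorphism $u:s^*L_1\to L_1$, and we rescale it to be unitary. Its $\ell$-th iterate is a constant with square $1$. So one of $\pm u$ gives an element of $\Bim(X)$ whose $\ell$-th power is trivial. It acts non-trivially on $K$, because $s$ acts with odd order $\ell$ on the quadratic extension $\BC(Y')$.

\smallskip
{\bf Case D.} {\it $\dim\fa=3$.} Here $\fg=\fa\otimes_K\OO$, and the lifts of $t\in T_0$ are the $t$-semilinear automorphisms of $\fa$. The form $\fa$ of $\mathfrak{sl}_2$ is determined by a quaternion class $\beta\in\mathrm{Br}(K)$. So $\Gamma$ is the stabilizer of $\beta$. The complement $U\subset V$ of the ramification divisor of $\beta$ is $S$-invariant. By purity and the Kummer sequence, $\beta$ comes from the finite group $H^2(U,\BZ/2\BZ)$. The connected group $S$ acts trivially on this group. So $S\subset\Gamma$, and we take $T=S$.

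Assume that $r(T)\ne0$, and let $B$ be the image of $T$ in $\Aut(V)$. By Lemma \ref{divisors}(2), the map $B\to A$ has finite kernel. By Poincar\'e's theorem there are a morphism $\psi:V\to B$ and $e\ge1$ with $\psi(xw)=\psi(w)+ex$ for $x\in B$, $w\in V$. For $n\equiv1\pmod e$, put
$$\mu_n(w)=\Bigl(\frac{n-1}{e}\,\psi(w)\Bigr)\,w .$$
Then $\mu_n\mu_{n'}=\mu_{nn'}$ and $\mu_n(xw)=(nx)\mu_n(w)$. The map $\mu_n$ preserves every $B$-orbit, and all stabilizers lie in $B[e]$. So $\mu_n:U\to U$ is an unramified Galois covering with group $B[n]$.

Let $\ell$ be a large prime, and let $n>1$ be a power of $\ell$ with $n\equiv1\pmod e$. The degree of $\mu_n$ is odd, so $\mu_n^*$ is injective on $H^2(U,\BZ/2\BZ)$. After replacing $n$ by a power, $\mu_n^*$ is the identity on this finite group. Then $\beta=\mu_n^*\beta$, so $\fa$ is isomorphic to its pullback under $\mu_n$. Hence $B[n]$ acts semilinearly on $\fa$. Take $t\in T[\ell]$ with $r(t)\ne0$. The action of its image in $B[n]$ is a lift of $t$ of order $\ell$.
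\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The map $p$ has at least two sections if and only if $X$ is bimeromorphic over $Y$ to some $\BP(\OO_Y\oplus L)$. In that case $\fa\ne0$. So for $\fa=0$ the theorem follows from Lemmas \ref{fiberwise} and \ref{easy}. Let $\fa\ne0$, so that $\Bim(X)_p$ is infinite, and take $T$ from Proposition \ref{dichotomy}.

Suppose that $r(T)=0$, so that $T$ acts trivially on $K$. The groups $\tau(\Bim(X))/\Gamma$ and $\Gamma/T$ are bounded and at most countable. So $\rho(\Bim(X))$ is at most countable, and Theorem \ref{main1} applies to $G=\Bim(X)$. Thus $\Bim(X)$ is Jordan. By Lemma \ref{fiberwise}(4), it is very Jordan exactly when $X$ is not trivial.

Suppose that $r(T)\ne0$. Then $\rho(\Bim(X))$ is uncountable. If $p$ has at least two sections, then $\Bim(X)$ is not Jordan. Otherwise it is Jordan by Lemma \ref{easy}, and we must show that it is not very Jordan. If it were, then by Lemma \ref{group} all elements of a given large prime order $\ell$ would commute. Take $g\notin\ker\rho$ of order $\ell$. For $f\in\Bim(X)_p$, the element $(fgf^{-1})g^{-1}$ of $\Bim(X)_p$ would have order dividing $\ell$. By Lemma \ref{fiberwise}(3) it would be trivial. So $g$ would centralize $\Bim(X)_p$, contrary to Lemma \ref{fiberwise}(2).

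Finally, if $a(\Alb(Y))=0$, then $A=0$ and $r=0$.
\end{proof}

\section{Examples}\label{examples}

We begin with tori of arbitrary algebraic dimension.

\begin{Corollary}\label{tori}
Let $Y$ be a complex torus with algebraic reduction $Y\to Y/Y_0$, and let $W$ be the tangent space of the subtorus $Y_0$. Let $X$ be a $\BP^1$-fibration over $Y$. Then $\Bim(X)$ is not Jordan if and only if $X$ is bimeromorphic over $Y$ to some $\BP(\OO_Y\oplus L)$ with $W^\perp\not\subset W$. Here the orthogonal complement is taken with respect to the Hermitian form of $L$.

If $X=\BP(\OO_Y\oplus L)$ is not trivial and $W^\perp\subset W$, then $\Bim(X)$ is very Jordan.
\end{Corollary}

\begin{proof}
Here $T_0=Y$, $A=Y/Y_0$, and $b^*\Pic^0(A)$ is the kernel of $\Pic^0(Y)\to\Pic^0(Y_0)$. So the torus $T$ of Case A has tangent space $W^\perp$. The same is true for trivial $X$, because then $L$ comes from $A$ and $T=Y$. Thus $r(T)=0$ if and only if $W^\perp\subset W$. Now use the proof of Theorem \ref{main2}.
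\end{proof}

For instance, if $2a(Y)>\dim Y$, then $\dim W^\perp>\dim W$. In that case $\Bim(\BP(\OO_Y\oplus L))$ is not Jordan for any $L$.

The last two examples show that the conclusion of \cite{BZ} fails for some bases of algebraic dimension $0$ that are uniruled or not K\"ahler.

\begin{Example}\label{uniruled}
Let $S$ be a K3 surface with $\Pic(S)=\BZ L$ and $L^2=-6$. It contains no curves, and $h^1(L)=1$ by the Riemann--Roch theorem. A non-zero class in $H^1(S,L)$ defines an affine line bundle $\mathcal A$ without sections. Let $Y$ be its projective closure, a K\"ahler threefold. Let $X=Y\times_SY$, which is a $\BP^1$-bundle over $Y$.

The pairs of distinct points in the fibers of $\mathcal A$ form a Zariski open subset of $X$. It is a principal bundle over $S$ under the affine group $H=\BC\rtimes\BC^*$. So $H\subset\Bim(X)$, and $\Bim(X)$ is not very Jordan.

We claim that $a(X)=0$. Otherwise, as in the proof of Corollary \ref{zero}, this principal bundle would have a meromorphic reduction to a proper algebraic subgroup of $H$. Such a subgroup either has finite image in $\BC^*$ or fixes a point of the affine line. So a non-zero power of $L$, or $\mathcal A$ itself, would have a meromorphic section. Both are impossible, because $S$ has no divisors. Thus $a(Y)=0$, and $X$ is not bimeromorphic to $Y\times\BP^1$.
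\end{Example}

\begin{Example}\label{nonKahler}
Let $\Pi\subset\SL(2,\BC)$ be a cocompact lattice with a non-trivial unitary character, and let $L$ be the associated line bundle on $Y=\SL(2,\BC)/\Pi$. The manifold $Y$ has no divisors \cite{HM}. It has no rational curves, since its universal cover is Stein. So $Y$ is poor. By the maximum principle $L$ is non-trivial, so $X=\BP(\OO_Y\oplus L)$ is not bimeromorphic to $Y\times\BP^1$. But $\SL(2,\BC)$ acts non-trivially on $X$, and so $\Bim(X)$ is not very Jordan.
\end{Example}

\end{document}
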